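# Influence of electric and magnetic charges on the images of Einstein-Maxwell-dilaton black holes with arbitrary couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shadow of an Einstein-Maxwell-dilaton (EMD) black hole is known to shrink with charge for several explicit metrics, but a generic EMD black hole has no known closed form. We consider non-extremal static spherical black holes with one dilaton, any number of Maxwell fields and arbitrary couplings. We prove that, at fixed mass, the shadow and photon sphere radii decrease strictly with each electric or magnetic charge separately. This follows from a comparison theorem for log-convex black hole potentials. With three dilatons the statement is false. When all charges grow in proportion, every point inside the shadow becomes brighter, for both static and infalling spherical accretion. The boundaries of the lensing ring and of all photon rings then move inward at every inclination.

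## 1 Introduction

The Event Horizon Telescope images of M87* and Sgr A* [1,2] have made the size of a black hole shadow a test of gravity. Such a test needs a reliable relation between that size and the parameters of the black hole.

The theory of these images goes back to Synge [3] and Luminet [4]. Narayan et al. [5] compared static and infalling spherical flows. Gralla et al. [6] divided the image of a thin disk into direct emission, a lensing ring and a photon ring.

Low-energy string theory couples Maxwell fields to a dilaton through actions of the form

$$
S=\int\sqrt{-g}\,\Big(R-2\nabla^\mu\phi\nabla_\mu\phi-\sum_i e^{-2\alpha_i\phi}F_{i\,\mu\nu}F_i^{\mu\nu}\Big)\,d^4x .\tag{1}
$$

The black holes with one charge were found by Gibbons and Maeda (GM) [7] and by Garfinkle, Horowitz and Strominger (GHS) [8]. With both an electric and a magnetic charge, the general solution is known in closed form only at special couplings [9,10].

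Chen et al. [11] studied a one-charge metric and found that the shadow and photon sphere shrink with charge, that the shadow becomes brighter, and that the rings move inward. Similar behavior has been found for the GM family [12,13], for a magnetic solution [14] and for an explicit dyon-like family [15]. Photon spheres of explicit multi-charge solutions were analyzed in [16,17]. All these works start from a known metric. The model-independent results are bounds derived from energy conditions [18–21]. For example, Yang and Lü [20] proved that the shadow radius is at most $3\sqrt3M$ under the weak and strong energy conditions. Such bounds do not order two charged dilaton black holes.

In this paper we prove that ordering for all theories (1), working directly with the field equations. The argument covers every coupling and every non-extremal value of the charges.

Sec. 2 treats the effective potential, proves the comparison theorem and gives a counterexample with three dilatons. Sec. 3 treats images under three accretion models. Sec. 4 summarizes the results and addresses a question left open in [11].

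## 2 Effective potential and photon sphere of EMD black holes

### 2.1 The metric

We use the parametrization of Ferrara, Gibbons and Kallosh [22],

$$
ds^2=-A\,dt^2+\frac1A\Big(\frac{c^4\,d\tau^2}{\sinh^4c\tau}+\frac{c^2\,d\Omega^2}{\sinh^2c\tau}\Big),\qquad A=e^{-2w(\tau)} .\tag{2}
$$

Spatial infinity is at $\tau=0$, the horizon is at $\tau=\infty$, and $c>0$ measures the distance from extremality. The electric charges $Q_i$ and magnetic charges $P_i$ enter only through the black hole potential

$$
V(\phi)=\sum_i\big(Q_i^2e^{2\alpha_i\phi}+P_i^2e^{-2\alpha_i\phi}\big).\tag{3}
$$

We call $V$ *admissible* if it is smooth and positive and $\ln V$ is convex. Every nonzero potential (3) is admissible, and we use no other property of it.

A prime denotes $d/d\tau$ and a subscript $\phi$ denotes $d/d\phi$. Put

$$
p=w',\qquad v=\phi',\qquad \rho=e^{-2w}V,\qquad a=-\frac{V_\phi}{2V},\qquad \kappa=c\coth c\tau .
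$$

Admissibility means $a_\phi\le0$. The field equations are [22]

$$
p'=-\rho,\qquad v'=-a\rho,\qquad p^2+v^2-\rho=c^2 .\tag{4}
$$

A *black hole* is a solution with $w(0)=\phi(0)=0$ for which $W=w-c\tau$ and $\phi$ have finite limits at $\tau=\infty$. Its mass is $M=p(0)$ and its horizon has areal radius $r_h=2ce^{W(\infty)}$. Replacing $\phi$ by $-\phi$ if necessary, we take $a(0)\ge0$.

**Lemma 1.** For each admissible $V$ and each $c>0$ there is exactly one black hole. It depends smoothly on $c$ and on parameters in $V$. If $a(0)=0$, it is the Reissner-Nordström (RN) black hole with $Q^2=V(0)$. If $a(0)>0$, then $v>0$, $p>c$ and $a_H\equiv a(\phi(\infty))>0$. Moreover, $\lambda\equiv v/(p-c)$ is nonincreasing and $a_H\le\lambda\le a$.

*Proof.* Uniqueness follows from a standard convexity argument. The first two equations (4) say that $(w,\phi)''$ is half the gradient of the convex function $e^{-2w}V$. The squared distance between two black holes with the same $c$ is therefore convex in $\tau$. It is also bounded and vanishes at $\tau=0$, so it vanishes identically. When $a(0)=0$, RN is a solution and hence the only one.

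Let $a(0)>0$, and suppose that $a$ has a first zero $\phi_0>0$. Then $(\phi_0-\phi)^2$ is convex and bounded, hence nonincreasing. If $\phi$ reached $\phi_0$ at finite $\tau$, it would stay there, and uniqueness for (4) would give $\phi\equiv\phi_0$. If $\phi(\infty)=\phi_0$, then

$$
\phi_0-\phi(\tau)=\int_\tau^\infty(s-\tau)\,a\rho\,ds\le Ce^{-2c\tau}\big(\phi_0-\phi(\tau)\big),
$$

which again forces $\phi=\phi_0$ at large $\tau$. Thus $a>0$ along the whole solution, including the horizon. Now $p-c=\int_\tau^\infty\rho\,ds$ and $v=\int_\tau^\infty a\rho\,ds$. So $\lambda$ is an average of the nonincreasing function $a$ over later $\tau$. This gives the stated bounds, and $\lambda'=\rho(\lambda-a)/(p-c)\le0$.

For existence, use $z=e^{-2c\tau}$ to write the problem as

$$
(W,\phi)(z)=-\frac1{4c^2}\int_0^1\ln\max(z,\tilde z)\;e^{-2W}V\,(1,a)\,d\tilde z .
$$

This is a smooth compact fixed-point equation in $C[0,1]^2$. Its linearization is injective by the same convexity argument, hence invertible. The properties just proved give the a priori bounds $0\le W\le V(0)/4c^2$ and $0\le\phi\le a(0)W$. Continuation in $1/c^2$ from zero gives existence and smoothness. Finally, $p^2+v^2-\rho$ is conserved and tends to $c^2$. ∎

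For $a(0)>0$, the inequality $\lambda\le a$ can be written as

$$
k\equiv\frac{a\rho}{v}\ \ge\ \frac{\rho}{p-c}=p+c+\lambda v .\tag{5}
$$

### 2.2 The effective potential

The areal radius $r$ and the optical radius $h$ are

$$
r=\frac{c\,e^{w}}{\sinh c\tau},\qquad h=\frac r{\sqrt A},\qquad(\ln r)'=p-\kappa,\qquad(\ln h)'=2p-\kappa .\tag{6}
$$

The effective potential for photons is $1/h^2$. For a ray with unit energy and impact parameter $b$, put $\mu=\sqrt{1-b^2/h^2}$. Its affine length element is $r^2A\,d\tau/\mu$, and the angle it sweeps is

$$
d\Phi=\frac{bA}{\mu}\,|d\tau| .\tag{7}
$$

Equations (4) give $\big(e^{-2c\tau}/(p-c)\big)'=e^{-2c\tau}(1+\lambda^2)$, with $\lambda=0$ for RN. Since $\lambda$ is nonincreasing, integration from $0$ gives $(1+\lambda^2)(p-c)<\kappa-c$. Hence

$$
p<\kappa,\qquad \rho<(p-c)(\kappa+c).\tag{8}
$$

At a critical point of $h$ we have $\kappa=2p$. There $\mathcal D\equiv(\ln h)''=\kappa^2-c^2-2\rho$ satisfies, by (8) and (4),

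$$
c(2p+c)<\mathcal D\le2p^2+c^2 .\tag{9}
$$

Every critical point is thus a nondegenerate minimum. Since $h\to\infty$ at both ends, there is exactly one, at $\tau=\tau_*$. The photon sphere radius is $r_{ph}=r(\tau_*)$ and the shadow radius is $b_{ph}=h(\tau_*)$.

In units $c=1$, we have $\tau\le\operatorname{arccoth}2p<2p/(4p^2-1)$ for $\tau\le\tau_*$. Therefore

$$
2p\tau-1<\frac1{4p^2-1}<\frac1{p+1}\qquad(0\le\tau\le\tau_*).\tag{10}
$$

Our main result is the following.

**Theorem 1.** Let $V_1\le V_2$ be admissible, and suppose that $V_2$ has a black hole of mass $M$. Then $V_1$ has exactly one black hole of mass $M$, and

$$
b_{ph}[V_2]\le b_{ph}[V_1],\qquad r_{ph}[V_2]\le r_{ph}[V_1],\qquad r_h[V_2]\le r_h[V_1].
$$

The inequalities are strict if $V_1<V_2$ everywhere. In particular, in every theory (1), all three radii decrease strictly with each $|Q_i|$ and each $|P_i|$ when the mass and the other charges are fixed.

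The statement about $r_h$ also follows from the first law [23]. The new content concerns $b_{ph}$ and $r_{ph}$.

### 2.3 Dependence on the charges

Consider a variation $\delta V=2\varepsilon(\phi)V$, and write $\eta=\delta w$ and $\xi=\delta\phi$ at fixed $\tau$. Then

$$
\begin{aligned}
\eta''&=2\rho(\eta+a\xi-\varepsilon),\\
\xi''&=2a\rho(\eta+a\xi-\varepsilon)-\rho a_\phi\xi+\rho\varepsilon_\phi ,
\end{aligned}\tag{11}
$$

$$
p\eta'+v\xi'+\rho(\eta+a\xi-\varepsilon)=c\,\delta c .\tag{12}
$$

The boundary data are $\eta(0)=\xi(0)=0$, $\eta'(0)=\delta M$, $\eta'(\infty)=\delta c$ and $\xi'(\infty)=0$.

By (11) and (12), $(\eta'+p\eta+v\xi)'=c\,\delta c-\varepsilon\rho$. Thus

$$
\eta'+p\eta+v\xi=\Lambda\equiv\delta M+c\,\delta c\,\tau-\Gamma,\qquad\Gamma(\tau)=\int_0^\tau\varepsilon\rho\,ds .\tag{13}
$$

If $a(0)=0$, then $\eta$ is just the variation of RN with $\delta(Q^2)=2\varepsilon(0)Q^2$. In that case Lemma 2 and the signs of $\delta b_{ph}$, $\delta r_{ph}$ and $\delta r_h$ can be read off from

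$$
c^2=M^2-Q^2,\quad r_h=M+c,\quad r_{ph}=\tfrac12\big(3M+\sqrt{9M^2-8Q^2}\big),\quad b_{ph}^{-2}=\max_{r>r_h}\frac{r^2-2Mr+Q^2}{r^4}.
$$

We therefore assume $a(0)>0$ in the proofs of this subsection. Eliminating $\xi$ with (13) gives a single equation,

$$
\mathcal L\eta\equiv\eta''+2k\eta'+2(kp-\rho)\eta=2k\Lambda-2\varepsilon\rho .\tag{14}
$$

We first determine the sign of $\delta c$.

**Lemma 2.**

(i) At fixed $V$, $\partial_cM>0$ and $\partial_c\phi\le0$.

(ii) At fixed $c$, if $\varepsilon\ge0$ along the solution, then $\delta M\ge0$. The inequality is strict if $\varepsilon>0$ at the horizon.

*Proof.* (i) Put $f_1=\partial_cw$ and $f_2=-\partial_c\phi$. They obey

$$
f_1''=2\rho(f_1-af_2),\qquad f_2''=-2a\rho(f_1-af_2)-\rho a_\phi f_2 .
$$

Multiply these equations by the negative parts $f_i^-=\max(-f_i,0)$, add, and integrate. The boundary terms vanish because $f_i(0)=0$, $f_1\to+\infty$, $f_2$ is bounded and $f_2'\to0$. We obtain

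$$
\int\big[(f_1^{-\prime})^2+(f_2^{-\prime})^2\big]d\tau\le\int\rho\big[-2(f_1^--af_2^-)^2+a_\phi(f_2^-)^2\big]d\tau\le0 .
$$

Hence $f_1,f_2\ge0$. At $\tau=0$, Eq. (12) gives $M\partial_cM=c+v(0)f_2'(0)>0$.

(ii) Let $(m,n)$ be the variation $(\eta,\xi)$ for $\varepsilon=1$ and $\delta c=0$. Then $(m-1,n)$ is a bounded solution of the homogeneous system (11). Define

$$
X=m'+\frac{\rho n}{v},\qquad Y=n'+kn,\qquad Z=\lambda X-Y .
$$

Equations (11) and (12) give $m''=-2(pm'+vn')$, and (4) gives $(\rho/v)'=(\rho/v)(k-2p-2av)$. It follows that $X'=-2pX-(2v-\rho/v)Y$. Using $\rho/v=(p+c)/\lambda+v$, we find

$$
\begin{aligned}
-X'&=(p-c)X+vY+\frac{p+c}{\lambda}Z,\qquad Y'=aX',\\
-Z'&=(a-\lambda)\Big[2cX+\Big(v-\frac{p+c}\lambda\Big)Z\Big].
\end{aligned}\tag{15}
$$

At the horizon $X=2cn_\infty/a_H$, $Y=2cn_\infty$ and $Z=0$, where $n_\infty=n(\infty)$. Also $0\le a-\lambda=O(e^{-2c\tau})$.

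We claim that $n_\infty\ne0$. The coefficients of the homogeneous system decay exponentially, so a bounded solution is determined by its limit. One bounded solution is $(p,v)$, with limit $(c,0)$. If $n_\infty=0$, then $(m-1,n)$ is a multiple of $(p,v)$. This is impossible, since $(m-1,n)=(-1,0)$ at $\tau=0$ while $v(0)>0$.

Suppose $n_\infty>0$, and take the maximal interval $(\tau_1,\infty)$ on which $X,Y>0$. Integrating the equation for $Z$ from the horizon gives $Z\ge0$ on this interval. Then $X'<0$ and $Y'<0$ there, so $X$ and $Y$ stay above their positive limits. Hence $X>0$ and $X'<0$ on all of $[0,\infty)$.

If $n_\infty<0$, the same argument gives $X(0)<0$. But $(m-1)^2+n^2$ is convex and bounded, hence nonincreasing, and so $X(0)=m'(0)\ge0$. Therefore $n_\infty>0$.

Now let $(\eta,\xi)$ be any variation with $\delta c=0$. The quantity $(m-1)\eta'+n\xi'-m'\eta-n'\xi$ equals $-\delta M$ at $\tau=0$ and vanishes at the horizon. By (11), its derivative is $-\varepsilon m''+(\rho n/v)\varepsilon'$. Integration by parts gives

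$$
\delta M=\varepsilon(\phi(\infty))\,X(\infty)-\int_0^\infty\varepsilon X'\,d\tau .
$$

This proves (ii). ∎

Consequently, a variation with $\varepsilon\ge0$ and $\delta M=0$ has $\delta c\le0$, strictly if $\varepsilon>0$ at the horizon.

From now on we take $\delta M=0$ and choose units in which the unperturbed black hole has $c=1$. The solution of (14) is

$$
\eta(\tau)=\delta c\,E(\tau)-\int_0^\tau g_s(\tau)\,(\varepsilon\rho)(s)\,ds ,\tag{16}
$$

where

$$
\mathcal LE=2k\tau,\quad E(0)=E'(0)=0;\qquad \mathcal Lg_s=2k,\quad g_s(s)=0,\quad g_s'(s)=2 .
$$

**Lemma 3.**

(i) For $0\le s\le\tau\le\tau_*$, we have $g_s'>0$ and $0\le pg_s<1$.

(ii) $0\le E\le\tau^2/2$.

(iii) At $\tau=\tau_*$, put $x=2p\tau_*-1=\tau_*\coth\tau_*-1>0$ and

$$
\bar E=\frac{(p+1)x}{2p+1},\qquad\bar E'=\frac{(p+1)\,[1-(2p^2-1)x]}{2p(2p+1)} .\tag{17}
$$

Then $d\equiv E-\bar E\ge0$ and $E'-\bar E'\ge-d/2$ at $\tau_*$.

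*Proof.* (i) Write $g=g_s$. Suppose $g'\ge0$ on $[s,\tau_1]$, where $\tau_1\le\tau_*$, and put $p_1=p(\tau_1)$. By (5), $kp\ge\rho$ and $k\ge p_1+1$ on this interval. Hence $(g'-1)'\le-2k(g'-1)$, and so $g'\le1+e^{-2(p_1+1)(\tau-s)}$. Integrating and using (10),

$$
p_1g(\tau_1)<p_1\tau_1+\frac{p_1}{2(p_1+1)}<1 .
$$

If $\tau_1$ were the first zero of $g'$, we would have $g''=2k(1-pg)+2\rho g>0$ there. This is impossible, and (i) follows.

(ii) Solve the homogeneous system (11) for a pair $(E,\Xi)$ with $E=E'=\Xi=0$ and $\Xi'=1/v$ at $\tau=0$. All coefficients of the system are nonnegative, so $E,\Xi\ge0$. The left side of (12) is conserved and equals $1$. As in (13), this gives $E'+pE+v\Xi=\tau$. Hence $\mathcal LE=2k\tau$, so this is the function $E$ in (16). Also $E'\le\tau$, which proves (ii).

(iii) By (5) and $\rho\ge p^2-1$,

$$
E''=2\rho E+2kv\Xi\ge2(p+1)\big[(p-1)E+v\Xi\big].
$$

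The bracket is nonnegative and equals $\tau-E'-E$.

Let $\bar p=\coth(\tau+\tau_0)$, with $\tau_0>0$ chosen so that $\bar p(\tau_*)=p(\tau_*)$. Since $p'\le1-p^2$, we have $p\ge\bar p$ on $[0,\tau_*]$. With $u=\bar p-1$, it follows that

$$
u\,(E/u)''=E''+2(\bar p+1)(E'+E)\ge2(\bar p+1)\tau .
$$

The function

$$
\bar E(\tau)=\tau-1+\frac{u(\tau)}{u(0)}\big(1+\bar p(0)\tau\big)
$$

satisfies this relation with equality and has $\bar E(0)=\bar E'(0)=0$. Write $p=p(\tau_*)$. From $\coth\tau_*=2p$ we get $\bar p(0)=2p-1/p$ and $u(\tau_*)/u(0)=p/(2p+1)$, which give the values (17).

The function $(E-\bar E)/u$ is convex and has zero initial value and slope. At $\tau_*$ this yields $d\ge0$ and $d'\ge(1/\tau_*-p-1)d$. By (10), $1/\tau_*>2p-1/(2p)$, so $d'\ge-d/2$. ∎

*Proof of Theorem 1.* Let $\varepsilon\ge0$ and $\delta M=0$, so that $\delta c\le0$. By (16) and Lemma 3(i), $\eta\le\delta c\,E$ and $\eta'\le\delta c\,E'$ at $\tau_*$. All quantities below are evaluated at $\tau_*$.

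*Shadow.* Since $h'(\tau_*)=0$,

$$
\delta\ln b_{ph}=2\eta-x\,\delta c\le(2\bar E-x)\,\delta c=\frac{x}{2p+1}\,\delta c .\tag{18}
$$

*Photon sphere.* Varying $2p=\kappa$ gives $\mathcal D\,\delta\tau_*=\sigma\,\delta c-2\eta'$, where

$$
\sigma=\partial_c\kappa=\frac{1-(4p^2-1)x}{2p}.
$$

By (6),

$$
\delta\ln r_{ph}=\eta-x\,\delta c-p\,\delta\tau_*\le\Big[E-x+\frac p{\mathcal D}(2E'-\sigma)\Big]\delta c .
$$

Replacing $(E,E')$ by $(\bar E,\bar E')$ cannot increase the bracket, because Lemma 3(iii) and (9) give $d+2pd'/\mathcal D\ge d(1-p/\mathcal D)\ge0$. Next, (17) gives

$$
2\bar E'-\sigma=\frac{1+(4p^3+1)x}{2p(2p+1)}>0 .
$$

We may therefore also replace $\mathcal D$ by its upper bound $2p^2+1$. The result is

$$
\delta\ln r_{ph}\le\frac{1-(2p-1)x}{2(2p+1)(2p^2+1)}\,\delta c .\tag{19}
$$

The coefficient is positive by (10).

*Horizon.* The limit $\tau\to\infty$ of (13) gives $\delta\ln r_h=-\Gamma(\infty)$.

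All three variations are thus nonpositive, and they are negative if $\varepsilon>0$.

Finally, join the potentials by the admissible family $V^{(s)}=V_2^{1-s}V_1^{s}$, $0\le s\le1$. By Lemma 2, the mass increases with $c$ and does not increase with $s$. It also exceeds $c$. Hence each $V^{(s)}$ has exactly one black hole of mass $M$, and it depends smoothly on $s$. Integrating the three inequalities along this family proves the theorem. ∎

The theorem brackets the unknown solutions by explicit ones.

**Corollary.** Put $Q^2=V(0)$ and $\bar\alpha=|a(0)|$. For the potential (3), $\bar\alpha=|\sum_i\alpha_i(Q_i^2-P_i^2)|/Q^2$. Then

$$
b_{ph}^{\rm RN}(M,Q)\le b_{ph}\le b_{ph}^{\rm GM}(M,Q,\bar\alpha),
$$

where the lower bound applies for $Q<M$. The same bounds hold for $r_{ph}$, and both are attained.

*Proof.* Log-convexity gives $V\ge Q^2e^{-2a(0)\phi}$, which is a GM potential. This proves the upper bound. For the lower bound, use the family $V^sQ^{2(1-s)}$. By Lemma 1, its dilaton stays in the region where $V\le Q^2$. The proof of Theorem 1 uses the sign of $\varepsilon$ only along the solution, so it applies. Equality holds for a single charge in the upper bound and for $\bar\alpha=0$ in the lower bound. ∎

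### 2.4 Several dilatons

Theorem 1 does not extend to an arbitrary number of dilatons.

**Proposition.** There is a theory with three dilatons and four Maxwell fields in which the shadow radius increases with one of the charges, at fixed mass and fixed other charges.

*Proof.* Take $V=\sum_{i=1}^4P_i^2e^{-2\boldsymbol\alpha_i\cdot\boldsymbol\phi}$ with $\boldsymbol\phi\in\mathbb R^3$. Put $\mathbf y=(w,\boldsymbol\phi)$ and $\boldsymbol\beta_i=(1,\boldsymbol\alpha_i)$. The field equations are

$$
\mathbf y''=-\sum_iP_i^2e^{-2\boldsymbol\beta_i\cdot\mathbf y}\boldsymbol\beta_i .
$$

The implicit function argument of Lemma 1 applies unchanged.

For $\ell>3$, choose linearly independent $\boldsymbol\alpha_1,\boldsymbol\alpha_2,\boldsymbol\alpha_3$ with $\boldsymbol\beta_i\cdot\boldsymbol\beta_j=\ell\delta_{ij}$. Fix $\nu_i=i/4$ for $i=1,2,3$, and set $c=1$ and $z=e^{-2\tau}$. For $P_4=0$ and $\ell P_i^2=4\nu_i/(1-\nu_i)^2$, the black hole is the usual harmonic-function solution

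$$
\mathbf y=(\tau,\mathbf 0)+\frac1\ell\sum_{i=1}^3\boldsymbol\beta_i\ln H_i,\qquad H_i=\frac{1-\nu_iz}{1-\nu_i}.
$$

As $\ell\to\infty$ with $\ell P_i^2$ fixed, the metric tends smoothly to Schwarzschild, and so does its derivative with respect to $c$. For large $\ell$ the minimum of $h$ is therefore unique and nondegenerate. Moreover $\tau_*\to\frac12\ln3$, and $B\equiv\partial\ln b_{ph}/\partial M\to1$, where the derivative is at fixed charges.

Now switch on $P_4^2$ to first order at fixed $c$. The perturbations along $\boldsymbol\beta_1,\boldsymbol\beta_2,\boldsymbol\beta_3$ and along their common normal decouple. Put $F_i=\tau+\ln H_i$ and $F_0=\tau$. The four operators are $-d^2/d\tau^2+2(F_i'^2-1)$. Their Green functions, vanishing at $\tau=0$ and bounded at the horizon, are

$$
G_i(\tau,s)=\Big(\tau F_i'(\tau)-1+\frac{F_i'(\tau)}{F_i'(0)}\Big)F_i'(s)\qquad(\tau\le s).
$$

The change of $\ln b_{ph}$ at fixed mass is $2\delta w(\tau_*)-B\,\delta w'(0)$. With $K_i(s)=2G_i(\tau_*,s)-B\,\partial_\tau G_i(0,s)$, this gives

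$$
\frac{\partial\ln b_{ph}}{\partial P_4^2}=\int_0^\infty e^{-2\boldsymbol\beta_4\cdot\mathbf y}\Big[K_0+\sum_{i=1}^3\frac{\boldsymbol\beta_4\cdot\boldsymbol\beta_i}{\ell}(K_i-K_0)\Big]ds .\tag{20}
$$

In the limit $\ell\to\infty$ we have $F_i'(\tau_*)=(3+\nu_i)/(3-\nu_i)$ and $F_i'(0)=(1+\nu_i)/(1-\nu_i)$. Substitution gives $K_i(\infty)\to(\ln3-1)F_i'(\tau_*)$, also for $i=0$.

By partial fractions, there are numbers $\zeta_i$ such that $\Theta(z)=\sum_i\zeta_i\ln(1-\nu_iz)$ satisfies

$$
\frac{d\Theta}{dz}=\frac{(z-1/3)^2-\epsilon}{\prod_i(1-\nu_iz)} .
$$

For small $\epsilon>0$, $\Theta$ is positive on $(0,1]$, while its derivative at $z=1/3$ is negative. As $\ell\to\infty$,

$$
\sum_i\zeta_i(K_i-K_0)(\infty)\to-\tfrac23(\ln3-1)\,\frac{d\Theta}{dz}\Big|_{z=1/3}>0 .
$$

Fix $\ell$ large enough that this sum is positive, and choose $\boldsymbol\alpha_4$ by $\boldsymbol\alpha_4\cdot\boldsymbol\alpha_i=\ell T\zeta_i$. The weight in (20) is then proportional to $e^{-2W-2T\Theta}dz$, which concentrates at the horizon $z=0$ as $T\to\infty$. Dividing (20) by $T$ times the total weight, we obtain the positive sum above in the limit. So (20) is positive for large $T$. ∎

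## 3 Images of black holes with different accretion models

We return to one dilaton. In this section all charges are multiplied by a common factor $e^q$ at fixed mass, and $\delta$ denotes $d/dq$. Thus $\varepsilon=1$. For a single charge, this variation runs through the whole GM family of any coupling.

**Lemma 4.** At every fixed $\tau>0$, we have $\delta A>0$, $\delta r<0$ and $\delta h<0$. In units $c=1$, with $\gamma=-\delta c>0$, we also have $-\eta'\ge\gamma\tau/2$ for $\tau\le\tau_*$.

*Proof.* The scaling symmetry of (4) gives $\phi(\tau;e^{2q}V,c)=\phi(e^q\tau;V,e^{-q}c)$. By Lemma 2(i),

$$
\xi=\tau v-(1+\gamma)\,\partial_c\phi\ge0 .
$$

For $y=-\eta$, Eq. (13) then gives

$$
y'+py\ge\gamma\tau+\Gamma .\tag{21}
$$

Since $p<\coth\tau$, integration yields

$$
y>\frac{\gamma}{\sinh\tau}\int_0^\tau s\sinh s\,ds=\gamma(\tau\coth\tau-1).
$$

The first three claims follow from

$$
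\delta\ln A=2y,\qquad\delta\ln r=-y+\gamma(\tau\coth\tau-1),\qquad\delta\ln h=\delta\ln r-y .
$$

For $\tau\le\tau_*$, Eq. (10) gives $p\tau<1$. Equation (16) and Lemma 3 give $py\le\gamma p\tau^2/2+\Gamma$, so (21) implies $y'\ge\gamma\tau/2$. For RN we use instead $y''=2\rho(1+y)>0$. Then $y\le\tau y'$, and (21) gives the same bound. ∎

### 3.1 Static spherical accretion

Let an optically thin flow have a fixed emissivity $j(r)>0$ with $r^2j$ nonincreasing. This includes the profile $j\propto r^{-2}$ used in [11]. The observed intensity is $I=\int g^nj\,dl_{prop}$, where $g$ is the redshift factor. Ref. [11] uses $n=3$, and the bolometric intensity has $n=4$.

The length $dl_{prop}$ is the affine length divided by $g$. A ray with $b<b_{ph}$ runs from the horizon to infinity without a turning point, so

$$
I(b)=\int_0^\infty g^{\,n-1}\,(r^2j)\,\frac{A}{\mu}\,d\tau .\tag{22}
$$

For static gas, $g=\sqrt A$. By Lemma 4, $g$ and $A$ increase with $q$, while $r^2j$ and $1/\mu$ do not decrease. Hence $I(b)$ increases strictly.

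### 3.2 Infalling spherical accretion

For gas falling freely from rest at infinity, an outgoing photon has

$$
g=\frac{A}{1+\mu\sqrt{1-A}} .\tag{23}
$$

This is smaller than $\sqrt A$, which is the familiar Doppler dimming of the shadow [5,11]. It increases with $A$ and decreases with $\mu$, so it also increases with $q$. We have proved the following.

**Theorem 2.** For every admissible $V$, and for both static and infalling spherical accretion, the intensity at each fixed $b<b_{ph}$ increases strictly when the charges are scaled up at fixed mass.

### 3.3 Thin disk accretion

Let $\Phi(b)$ be the total angle swept by a ray traced back from the observer, until it reaches the horizon or returns to infinity. For a disk that is not exactly edge-on, the ray crosses the disk plane at swept angles $\psi_0+n\pi$, $n=0,1,\dots$. The angle $\psi_0\in(0,\pi)$ depends only on the inclination and the polar angle on the screen.

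The ray therefore crosses the plane at least $n+1$ times exactly when $\Phi(b)>\psi_0+n\pi$. For a face-on disk $\psi_0=\pi/2$, and the levels $3\pi/2$ and $5\pi/2$ bound the lensing ring and the photon ring [6].

**Theorem 3.** Let $V$ be admissible, and scale up the charges at fixed mass. Then the deflection angle $\Phi(b)-\pi$ decreases strictly at every $b>b_{ph}$. For every $\psi>0$, the set $\{b:\Phi(b)>\psi\}$ is an interval $(b_-,b_+)$ around $b_{ph}$, and each finite endpoint decreases strictly. Thus all ring boundaries move inward, at every order and inclination.

*Proof.* For $b<b_{ph}$, Eq. (7) gives $\Phi=\int_0^\infty(bA/\mu)\,d\tau$. This increases with $b$ from $0$ to $\infty$, and it increases with $q$ by Lemma 4. Hence $b_-$ decreases.

For $b>b_{ph}$, define

$$
N=\cosh c\tau-\frac{2p}{c}\sinh c\tau=-\frac{\sinh c\tau}{c}\,(\ln h)' .
$$

By (8),

$$
N'=\frac{\sinh c\tau}{c}\,(c^2-2p\kappa+2\rho)<\sinh c\tau\,(2p-2\kappa-c)<0 .
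$$

Outside the photon sphere, $N$ is therefore an increasing function of $h$, going from $0$ at $h=b_{ph}$ to $1$ at infinity. Substituting $h=b/\sin\theta$ in (7) gives

$$
\Phi(b)=2\int_0^{\pi/2}\frac{d\theta}{N(h=b/\sin\theta)} .\tag{24}
$$

So $\Phi$ decreases strictly with $b$, from $\infty$ to $\pi$.

At fixed $\tau\in(0,\tau_*]$ and in units $c=1$, Lemma 4 gives

$$
\delta N=(-2\eta'-\gamma\tau)\sinh\tau+2\gamma p\,(\tau\cosh\tau-\sinh\tau)>0 .
$$

At fixed $h$, the variation is $\delta N-(dN/dh)\,\delta h$, which is positive as well. By (24), $\Phi(b)$ decreases with $q$. Hence $b_+$ decreases whenever it is finite, that is, for $\psi>\pi$. ∎

## 4 Summary and discussion

For non-extremal static spherical black holes with one dilaton, a larger log-convex black hole potential gives a smaller shadow and a smaller photon sphere at the same mass. Each electric or magnetic charge therefore shrinks both, for any number of Maxwell fields and any couplings. The shadow radius is bounded sharply by an RN value and a GM value. When the charges grow in proportion, the shadow becomes brighter under spherical accretion and the ring boundaries of a thin disk move inward.

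With three dilatons, a charge can enlarge the shadow. We have not settled the case of two dilatons. Theorems 2 and 3 are proved for a common rescaling of the charges only, and rotation is not treated.

Chen et al. [11] noticed that their metric and the GHS metric have equal shadow radii but different gaps between the lensing ring and the direct emission, and they left the cause open. With $D=q_e^2/2M$, their metric has $-g_{tt}=1/g_{rr}=f$, where

$$
f=1-\frac{2M}{r^2}\Big(\sqrt{r^2+D^2}-D\Big).
$$

The GHS solution with $\alpha=1$ is

$$
ds^2=-\Big(1-\frac{2M}{\varrho}\Big)dt^2+\frac{d\varrho^2}{1-2M/\varrho}+\varrho(\varrho-2D)\,d\Omega^2 .
$$

In terms of the areal radius, $\varrho=D+\sqrt{r^2+D^2}$, it becomes

$$
ds^2=-f\,dt^2+\frac{dr^2}{f\,(1+D^2/r^2)}+r^2d\Omega^2 .\tag{25}
$$

The two metrics differ only by the factor $1+D^2/r^2$. It is (25) that solves the field equations, since $g_{tt}g_{rr}=-1$ in the areal radius would force a constant dilaton [24]. The radii $b_{ph}$ and $r_{ph}$, and the innermost stable circular orbit, depend only on $f$. They therefore agree in the two metrics, and the shrinking found in [11] is the one-charge, $\alpha=1$ case of Theorem 1.

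The swept angles do not agree. At given $b$ and $r$, the element $d\Phi$ in (25) is smaller by the factor $(1+D^2/r^2)^{-1/2}$. Consider a face-on disk with inner edge at a given areal radius outside the photon sphere. In (25), a larger $b$ is needed to sweep the angle $\pi/2$ on reaching that edge, so the direct image starts farther out. The outermost ray with total angle $3\pi/2$ has a smaller $b$, so the lensing ring ends farther in. The gap is therefore strictly wider for the GHS black hole at every nonzero charge.
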